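\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb R}
\def\EE{\mathbb E}
\def\FF{\mathbb F}
\def\TT{\mathbb T}
\def\Sph{\mathbb S}
\def\cO{\mathcal O}
\def\cSM{\mathcal{SM}}
\def\sfp{{\sf p}}
\def\sfk{{\sf k}}
\def\sfm{{\sf m}}
\def\sfA{{\sf A}}
\def\sfE{{\sf E}}
\def\fw{\mathfrak w}
\newcommand{\ve}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title[Convergence in the Verigin Problem]{Convergence and Non-Convergence\\ in the Verigin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R37, 35B40, 76S05, 35K59, 26E10}
\keywords{Two-phase flows, Darcy's law, available energy, convergence to equilibria, gradient inequalities, slow motion, Denjoy--Carleman classes}

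\begin{abstract}
The large time behaviour of compressible two-phase Darcy and Forchheimer flows with surface tension is studied for solutions which develop no singularities. In the presence of phase transition, every such solution is shown to converge to a single equilibrium, with no assumption on its limit set. Without phase transition the same is proved for analytic, and more generally quasianalytic, pressure laws. This restriction is sharp. In every domain and every non-quasianalytic Denjoy--Carleman class, a strictly increasing pressure law is constructed for which seven nearly spherical bubbles never come to rest.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Two compressible fluids in a porous medium, separated by an interface with surface tension, are described by the Verigin problem. Its dynamical theory, with and without phase transition, is due to Pr\"uss and Simonett \cite{PS18}. Their final result \cite[Theorem 6.2]{PS18} says that a solution which develops no singularity is global and approaches the set of equilibria. Convergence to one equilibrium is obtained under a proviso: the limit set has to contain a stable equilibrium, or the solution has to stay near one of its limit points. Moreover, the proof uses the generalized principle of linearized stability, and so it needs $0$ to be a semi-simple eigenvalue of the linearization. The later papers known to us concern flat interfaces under gravity \cite{PSW} and weak solutions \cite{KLM}, and do not address this point.

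In this paper we decide whether the proviso can be dropped. With phase transition it can, for all pressure laws of class $C^2$. Without phase transition it can if the pressure laws are quasianalytic, or if the interface has at most two components (Theorem~\ref{thm:conv}). No stability or semi-simplicity is needed in these cases. In general, however, the unconditional statement is false: there are smooth pressure laws and solutions without singularities whose limit set is an arc (Theorem~\ref{thm:counter}). Among Denjoy--Carleman classes, quasianalyticity is therefore necessary and sufficient for convergence (Corollary~\ref{cor:sharp}). The examples may have any number $m\ge7$ of bubbles. For merely smooth laws and $3\le m\le 6$ the question is left open.

The convergence proof follows the scheme of {\L}ojasiewicz, Simon \cite{Sim} and Kurdyka \cite{Kur}. The use of a quantitative Alexandrov theorem in this context comes from \cite{MPS,JMPS}, and it is known from Hale and Raugel \cite{HR} that one degenerate direction does not require analyticity. Non-convergent bounded solutions are known for heat equations with a nonlinearity $f(x,u)$, see \cite{PoSi}. Here only one function of one variable is at our disposal, and the energy of spherical bubbles does not depend on their positions. We let three bubbles exchange volume cyclically, which displaces the bubbles as in the theory of swimming of Shapere and Wilczek \cite{SW}. The cycle rests on a degeneracy of cubic polynomials that is familiar from the nonlocal equation studied by Park and Pego \cite{PP}. The commutator of Hessians which detects the displacement appears in Otto's curvature computation \cite{Ott}.

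Section 2 recalls the problems, and Section 3 contains the convergence theorem. In Section 4 we show that suitable solutions follow a finite-dimensional gradient flow, which is analyzed in Section 5. The non-convergent solution is assembled in Section 6.

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain of class $C^2$. The phases are $\Omega_1\Subset\Omega$ and $\Omega_2=\Omega\setminus\bar\Omega_1$. The interface $\Gamma=\partial\Omega_1$ has outer normal $\nu_\Gamma$, normal velocity $V_\Gamma$ and curvature $H_\Gamma=-{\rm div}_\Gamma\,\nu_\Gamma$, and $\jump{w}=w_2-w_1$. A {\em pressure law} is a function $\sfp\in C^2(0,\infty)$ with $\sfp'>0$. It is related to the free energy $\psi$ by $\sfp=\varrho^2\psi'$, and $\varphi=(\varrho\psi)'$ satisfies $\varphi'=\sfp'/\varrho>0$.

For a positive logarithmically convex sequence $\fw=(\fw_i)$, the {\em Denjoy--Carleman class} $C_\fw$ consists of the smooth functions whose derivatives of order $i$ are locally bounded by $C^{i+1}i!\,\fw_i$. It contains the analytic functions and is closed under products, composition and primitives; cf.\ \cite{BM}. It is {\em quasianalytic} if and only if $\sum_i\fw_{i-1}/(i\fw_i)=\infty$. For example, $\fw_i=1$ gives the analytic functions, which cover ideal gases and power laws. The Gevrey classes, $\fw_i=(i!)^s$ with $s>0$, are not quasianalytic.

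\section{The Verigin Problems}

We collect the facts taken from \cite{PS18}.

\head{2.1 The equations}
Each phase has a pressure law $\sfp_i$ and a permeability $\sfk=\sfk_i(\pi,s)$ of class $C^2$, with $\sfk>0$ and $\sfk+2s\partial_s\sfk>0$. Given $\sigma>0$, the density $\varrho$ and the pressure $\pi=\sfp_i(\varrho)$ satisfy
\begin{equation}
\begin{aligned}
\partial_t\varrho+{\rm div}(\varrho u)=0,\quad u&=-\sfk(\pi,|\nabla\pi|^2)\nabla\pi &&\mbox{in }\Omega\setminus\Gamma(t),\\
\partial_\nu\pi&=0&&\mbox{on }\partial\Omega,\\
\jump{\pi}&=\sigma H_\Gamma&&\mbox{on }\Gamma(t).
\end{aligned}
\end{equation}
Two further conditions on $\Gamma(t)$ close the system.
\begin{itemize}
\item[{\bf (i)}] {\em Without phase transition:} $\jump{u\cdot\nu_\Gamma}=0$ and $V_\Gamma=u\cdot\nu_\Gamma$.
\item[{\bf (ii)}] {\em With phase transition:} $\jump{\varphi(\varrho)}=0$ and $\jump{\varrho}V_\Gamma=\jump{\varrho u\cdot\nu_\Gamma}$.
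\end{itemize}
By a {\em cell} we mean a component of $\Omega\setminus\Gamma$ in case (i), and $\Omega$ itself in case (ii). For each cell $D$ and each $\phi\in C^1(\bar\Omega)$,
\begin{equation}\label{mass}
\frac d{dt}\int_{D}\varrho\phi\,dy=\int_D\varrho u\cdot\nabla\phi\,dy .
\end{equation}
In particular, the masses of the cells are conserved. We write $d=|\nabla\pi|_{L_2(\Omega\setminus\Gamma)}$. As long as $\pi$ and $\nabla\pi$ are bounded, the available energy satisfies
\begin{equation}\label{energy}
\sfE=\int_\Omega\varrho\psi(\varrho)\,dy+\sigma|\Gamma|,\qquad \sfE'=-\int_\Omega\sfk|\nabla\pi|^2\,dy\le-cd^2 .
\end{equation}

\head{2.2 Regular solutions}
Fix $p>n+2$. The state manifold $\cSM$ consists of the pairs $(\pi,\Gamma)$ with $\pi\in W^{2-2/p}_p(\Omega\setminus\Gamma)$ and $\Gamma\in W^{4-3/p}_p$ which satisfy the compatibility conditions of \cite[Section 6.1]{PS18}. These are the boundary and interface conditions not involving $V_\Gamma$, the regularity $V_\Gamma\in W_p^{2-6/p}(\Gamma)$, and $\jump\varrho\ne0$ in case (ii). We call a solution {\em regular} if, on its maximal interval of existence,
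\begin{itemize}
\item[(R1)] $|\pi(t)|_{W^{2-2/p}_p}+|\Gamma(t)|_{W_p^{4-3/p}}$ is bounded;
\item[(R2)] $\Gamma(t)$ satisfies a uniform two-sided ball condition within $\Omega$;
\item[(R3)] $|\jump{\varrho(t)}|\ge c>0$ in case (ii).
\end{itemize}
These are the conditions $(\alpha)$--$(\gamma)$ of \cite{PS18}, where the sign of $\jump\varrho$ plays no role. If $\sfp_i$ is not onto $\R$, then (R1) is meant to include that $\varrho$ stays in a compact subset of $(0,\infty)$. The following is contained in \cite[Sections 3 and 6]{PS18}.

\begin{thm}[Pr\"uss--Simonett]\label{thm:PS}
Both problems generate local semiflows on $\cSM$. A regular solution is global, its orbit is relatively compact in $\cSM$, and its limit set $\omega(\pi,\Gamma)$ consists of equilibria. At an equilibrium, $\pi$ is locally constant and $\Gamma$ is a finite union of disjoint spheres. In case (ii) the spheres have equal radii and $\Omega_2$ is connected.
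\end{thm}

\section{Convergence to Equilibrium}

\head{3.1 The reduced energy}
Consider a state close to an equilibrium $e_*$ with $m$ spheres, which may be nested. Let $V_k$ be the volume enclosed by the component $\Gamma_k$ of $\Gamma$, and let $V_*$ be the value of $V=(V_1,\dots,V_m)$ at $e_*$. The volumes $W_0,\dots,W_m$ of the components of $\Omega\setminus\Gamma$ are affine functions of $V$. Let $\sfA(V_k)$ be the area of a sphere enclosing the volume $V_k$, so that $nV_k\sfA'(V_k)=(n-1)\sfA(V_k)$ and $\sfA''<0$. By $J_kw$ we denote the inner minus the outer trace of $w$ on $\Gamma_k$. Then $J_k\pi=\sigma\mathcal H_k$, where the mean curvature $\mathcal H_k$ is taken positive for spheres.

Let $\bar\varrho$ be the piecewise constant density for which each cell has its given mass and $\varphi(\bar\varrho)$ is constant on each cell. Put $\bar\pi=\sfp(\bar\varrho)$. As $\varphi'>0$, the values of $\bar\varrho$ are $C^2$-functions of $V$. We define the {\em reduced energy} by
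$$F(V)=\int_\Omega\bar\varrho\psi(\bar\varrho)\,dy+\sigma\sum_k\sfA(V_k).$$
Since $\varrho\psi-\varrho\varphi=-\sfp$ and the masses are fixed,
\begin{equation}\label{dF}
\partial_kF(V)=\sigma\sfA'(V_k)-J_k\bar\pi .
\end{equation}
Let $\nu$ be the outer normal of $\Gamma_k$, and let $\xi(y)=x+ty$ with $x\in\R^n$, $t\in\R$. The divergence theorems on $\Gamma_k$ and in its interior give
\begin{equation}\label{virial}
\int_{\Gamma_k}J_k(\pi-\bar\pi)\,\xi\cdot\nu
=t\Big[nV_k\partial_kF(V)+\sigma(n-1)\big(|\Gamma_k|-\sfA(V_k)\big)\Big].
\end{equation}

\begin{lem}\label{lem:red}
For states near $e_*$ we have
$$|\pi-\bar\pi|_{H^1_2(\Omega\setminus\Gamma)}+|\nabla F(V)|\le Cd,$$
$$c|\varrho-\bar\varrho|_2^2+\sigma\sum_k\big(|\Gamma_k|-\sfA(V_k)\big)\le\sfE-F(V)\le Cd^2 .$$
The constants are uniform under $C^2$-small changes of the pressure laws.
\end{lem}

\begin{proof}
On a cell, $\mu=\varphi(\varrho)-\varphi(\bar\varrho)$ belongs to $H^1_2$ and $\nabla\mu=\nabla\pi/\varrho$. Moreover $\varrho-\bar\varrho=w\mu$ with $c\le w\le C$, and $\int w\mu=0$. Poincar\'e's inequality gives $|\mu|_{H^1_2}\le Cd$, hence the bound for $\pi-\bar\pi$. Taking traces, we get $|\sigma\mathcal H_k-J_k\bar\pi|_{L_2(\Gamma_k)}\le Cd$.

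We now use the quantitative Alexandrov theorem of \cite{KM}, in the form \cite[Theorem 1.3]{MPS}: if a hypersurface is the radial graph of a $C^1$-small function $h$ over the sphere with the same enclosed volume and barycentre, then $|h|_{H^1_2}\le C|\mathcal H-\overline{\mathcal H}|_2$, where $\overline{\mathcal H}$ is the mean value. For $\Gamma_k$ this yields $|h|_{H^1_2}\le Cd$. The volume constraint implies $\int h=O(|h|_2^2)$, so expanding the area gives $0\le|\Gamma_k|-\sfA(V_k)\le Cd^2$. Now \eqref{virial} shows $|\nabla F(V)|\le Cd$.

Finally, $\int_\Omega\varphi(\bar\varrho)(\varrho-\bar\varrho)=0$ and $(\varrho\psi)''>0$. Hence the bulk part of $\sfE-F(V)$ is comparable to $|\varrho-\bar\varrho|_2^2\le Cd^2$.
\end{proof}

\head{3.2 A gradient inequality}
For a neighbourhood $\mathcal U$ of $V_*$ and $E\in\R$ we set
$$\Theta(E)=\inf_{V\in\mathcal U}\big(|\nabla F(V)|+|E-F(V)|^{1/2}\big).$$

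\begin{lem}\label{lem:KL}
Let $V_*$ be a critical point of $F\in C^2$, and $F_*=F(V_*)$. Assume that $F$ belongs to a quasianalytic class $C_\fw$, or that $\dim{\sf N}(F''(V_*))\le1$. Then, for small $\mathcal U$,
$$\int_{F_*}^{F_*+1}\frac{dE}{\Theta(E)}<\infty .$$
\end{lem}

\begin{proof}
In a quasianalytic class the {\L}ojasiewicz inequality holds: there is $\theta\in(0,1/2]$ with $|F-F_*|^{1-\theta}\le C|\nabla F|$ near $V_*$. See \cite[Section 6]{BM}, or \cite{RSW} together with \cite{Kur}. It gives $\Theta(E)\ge c|E-F_*|^{1-\theta}$ on $[F_*,F_*+1]$.

In the second case choose linear coordinates $V-V_*=(y,y')\in\R\times\R^{m-1}$ such that $\partial^2_{y'}F(V_*)$ is invertible. For $y$ in a small compact interval $I$, solve $\partial_{y'}F=0$ by a $C^1$-function $y'=h(y)$, and put $f(y)=F(y,h(y))$. Then $f'(y)=\partial_yF(y,h(y))$ is Lipschitz. On $\mathcal U$ we have $|y'-h(y)|\le C|\nabla F(V)|$, and therefore
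$$|f'(y)|\le C|\nabla F(V)|,\qquad|F(V)-f(y)|\le C|\nabla F(V)|^2 .$$
So there is $K$ such that $\Theta(E)<\ve$ implies $|f'(y)|\le K\ve$ and $|E-f(y)|\le K\ve^2$ for some $y\in I$.

Let $I'$ be a component of $\{y\in I:|f'(y)|<2K\ve\}$ which contains a point with $|f'|\le K\ve$. The $K\ve^2$-neighbourhood of $f(I')$ has measure at most $\int_{I'}|f'|+2K\ve^2$. If $I'\ne I$, then $|f'|$ passes from $K\ve$ to $2K\ve$ in $I'$, so that $\int_{I'}|f'|\ge c\ve^2$. Summing over these components, we obtain
$$|\{\Theta<\ve\}|\le C\int_{\{|f'|<2K\ve\}}|f'|\,dy+C\ve^2 .$$
By Fubini's theorem, $\int_0^1|\{\Theta<\ve\}|\,\ve^{-2}\,d\ve\le C|I|+C$. This proves the claim.
\end{proof}

\head{3.3 The convergence theorem}
In case (ii) the bulk part of $F$ depends only on $\sum_kV_k$, and the radii at $e_*$ are equal. Hence $F''(V_*)$ is a nonzero multiple of the identity plus a matrix of rank at most one. Its kernel always has dimension at most one.

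In case (i), \eqref{dF} gives
\begin{equation}\label{hess}
\partial_k\partial_lF=\sigma\sfA''(V_k)\delta_{kl}+\sum_j\frac{\bar\varrho_j\sfp'(\bar\varrho_j)}{W_j}\,\partial_kW_j\,\partial_lW_j .
\end{equation}
At $V_*$, and up to conjugation by a diagonal matrix of signs, this is the stability matrix $C_*$ of \cite[Section 3.3]{PS18}. For $m=2$ the off-diagonal entry is nonzero, since exactly one component touches both spheres. Thus $\dim{\sf N}(C_*)\le1$ whenever $m\le2$. We arrive at the first main result.

\begin{thm}\label{thm:conv}
Let $(\pi,\Gamma)$ be a regular solution, and assume one of the following.
\begin{enumerate}
\item Phase transition is present.
\item The pressure laws belong to a quasianalytic class $C_\fw$; for instance, they are real analytic.
\item The interface has at most two components or, more generally, $\dim{\sf N}(C_*)\le1$ at some point of $\omega(\pi,\Gamma)$.
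\end{enumerate}
Then $\int_0^\infty|\nabla\pi(t)|_2\,dt<\infty$, and the solution converges in $\cSM$ to an equilibrium.
\end{thm}

\begin{proof}
In each case there is $e_*\in\omega(\pi,\Gamma)$ to which Lemma~\ref{lem:KL} applies, and $\sfE(t)$ decreases to $F_*$. Let $\mathcal R$ assign to a state the pair $(\varrho\chi_{\Omega_1},\varrho\chi_{\Omega_2})$ in case (i), and the function $\varrho$ in case (ii). We measure $\mathcal R$ in the norm dual to $C^1(\bar\Omega)$. By \eqref{mass}, the curve $\mathcal R(t)$ has speed at most $Cd(t)$.

The map $\mathcal R$ is continuous, and it is injective on equilibria. In case (ii) this uses $\jump\varrho\ne0$ and the fact that $\Omega_2$ is the phase adjacent to $\partial\Omega$. By compactness of the orbit there are $\delta,T>0$ such that Lemma~\ref{lem:red} applies, with $V(t)\in\mathcal U$, whenever $t\ge T$ and $|\mathcal R(t)-\mathcal R(e_*)|\le\delta$. At such times $\Theta(\sfE(t))\le Cd(t)$. On an interval $[t_0,t_1]$ of such times, \eqref{energy} yields
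$$\int_{t_0}^{t_1}d\,dt\le C\int_{[t_0,t_1]\cap\{d>0\}}\frac{-\sfE'}{\Theta(\sfE)}\,dt\le C\int_{F_*}^{\sfE(t_0)}\frac{dE}{\Theta(E)} .$$
We can choose $t_0\ge T$ so that both the right-hand side and $|\mathcal R(t_0)-\mathcal R(e_*)|$ are as small as we please. Then $\mathcal R(t)$ never leaves the $\delta$-ball, and $d$ is integrable. Hence $\mathcal R(t)$ converges, so $\omega(\pi,\Gamma)=\{e_*\}$, and compactness gives convergence in $\cSM$.
\end{proof}

For bubbles which are not nested, \eqref{hess} shows that $\dim{\sf N}(C_*)\ge2$ requires $n\varrho\,\sfp_1'(\varrho)=(n-1)\sigma/R_k$ in at least three of them, $R_k$ being the radius. This suggests looking for a counterexample near the law $\sfp_1=\lambda+c\varrho^{1/n}$.

\section{Slow Motion of Bubbles}

From now on we consider case (i) with constant permeabilities $\sfk_1,\sfk_2$. We fix $\sfp_2$ and a density $\varrho_0>0$, and put $\lambda=\sfp_2(\varrho_0)$.

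\head{4.1 Spherical configurations}
A {\em configuration} $q=(V,X)\in\R^m\times\R^{nm}$ describes balls $B_k(q)\Subset\Omega$ with volumes $V_k$, centres $X_k$ and disjoint closures. Let $B_0(q)=\Omega\setminus\bigcup_k\bar B_k(q)$. We set $\varrho_0(q)=\varrho_0$, $\kappa_0=\sfk_2$, and $\varrho_k(q)=1/V_k$, $\kappa_k=\sfk_1$ for $k\ge1$. The admissible variations form the space
$$\TT=\Big\{\xi=(v,x)\in\R^m\times\R^{nm}:\ \sum\nolimits_kv_k=0\Big\}.$$
To $\xi\in\TT$ we associate the potentials
$$\phi_k^\xi(y)=x_k\cdot(y-X_k)+\frac{v_k}{2nV_k}|y-X_k|^2,\qquad k\ge1,$$
and the harmonic function $\phi_0^\xi$ in $B_0(q)$ of mean zero with $\partial_\nu\phi_0^\xi=\partial_\nu\phi_k^\xi$ on $\partial B_k$ and $\partial_\nu\phi_0^\xi=0$ on $\partial\Omega$. By elliptic regularity $\phi_0^\xi$ depends smoothly on $q$. We extend it to $\Omega$ so that it is smooth in $q$ with values in $H^2_p(\Omega)$, and jointly smooth near the closed balls. The dissipation defines a smooth inner product on $\TT$,
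$$G_q(\xi,\xi')=\sum_{j=0}^m\frac1{\kappa_j}\int_{B_j(q)}\nabla\phi_j^\xi\cdot\nabla\phi_j^{\xi'}\,dy .$$
The potentials are chosen so that, for fixed $\phi\in C^1(\bar\Omega)$,
\begin{equation}\label{transport}
\partial_\xi\int_{B_j(q)}\varrho_j(q)\phi\,dy=\int_{B_j(q)}\varrho_j(q)\nabla\phi_j^\xi\cdot\nabla\phi\,dy .
\end{equation}
For $\gamma\in\R^m$ we define $Z_\gamma(q)\in\TT$ by $G_q(Z_\gamma,\xi)=\gamma\cdot v$ for all $\xi\in\TT$. For a tuple $P=(P_1,\dots,P_m)$ of functions on $\R$ we write $P(V)=(P_k(V_k))_k$ and $Z_P(q)=Z_{P(V)}(q)$.

Fix a configuration $q_*=(V^*,X^*)$ with distinct volumes. Choose smooth cut-off functions $\vartheta_k$ with disjoint compact supports in $(0,\infty)$ and $\vartheta_k=1$ near $V_k^*$. If $|P|_{C^2(\R)}\le\delta$ with $\delta$ small, then
\begin{equation}\label{law}
\sfp_1(1/s)=\lambda+\sigma\sfA'(s)+\sum_k\vartheta_k(s)P_k(s),\qquad s>0,
\end{equation}
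defines a pressure law.

By {\em the solution belonging to $P$} we mean the solution for this law with the following initial state. The interface is $\Sigma=\bigcup_k\partial B_k(q_*)$. The density is $\varrho_0$ in $B_0(q_*)$ and $a_k+b_k\zeta_k$ in $B_k(q_*)$. Here $\zeta_k$ is a fixed test function in $B_k(q_*)$ with integral $1$, the constant $a_k$ solves $\sfp_1(a_k)=\lambda+\sigma\sfA'(V_k^*)$, and $b_k$ is chosen so that the bubble has mass $1$. The compatibility conditions hold, with $V_\Gamma=0$, and
\begin{equation}\label{init}
|a_k-1/V_k^*|+|b_k|\le C|P(V^*)| .
\end{equation}
We denote the bubbles of this solution by $D_k(t)$, and the outer region by $D_0(t)$.

Uniqueness gives the following {\em causality principle}. If each $P_k$ is changed only away from the values taken by $1/\varrho$ in $D_k(t)$ for $0\le t\le t_0$, then the solution does not change on $[0,t_0]$.

\head{4.2 Maximal regularity}
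Let $\pi_*=\lambda$ in $B_0(q_*)$ and $\pi_*=\lambda+\sigma\sfA'(V_k^*)$ in $B_k(q_*)$. Then $(\pi_*,\Sigma)$ is an equilibrium for every $P$. We apply the Hanzawa transform over $\Sigma$ and let $z=({\sf v},h)$ consist of the transformed pressure minus $\pi_*$ and the height function. The problem becomes $Lz=N_P(z)$, where $L$ is the linearization at $z=0$ for $P=0$. On a time interval $I=[t_0,t_0+1]$, the solution space $\EE$ is given by
\begin{align*}
{\sf v}&\in H^1_p(I;L_p(\Omega))\cap L_p(I;H^2_p(\Omega\setminus\Sigma)),\\
h&\in W^{3/2-1/2p}_p(I;L_p(\Sigma))\cap W_p^{1-1/2p}(I;H^2_p(\Sigma))\cap L_p(I;W_p^{4-1/p}(\Sigma)).
\end{align*}
Let $\FF$ be the corresponding data space, and put
$$|z|_{\rm tr}=|{\sf v}|_{W_p^{2-2/p}}+|h|_{W_p^{4-3/p}}+|\partial_th|_{W_p^{2-6/p}} .$$
We use the following facts from \cite[Section 4]{PS18} and \cite[Section 6.7 and Chapter 9]{PS16}. The linear problem is uniquely solvable for compatible data, with
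\begin{equation}\label{MR}
c\sup_I|z(t)|_{\rm tr}\le|z|_\EE\le C\big(|Lz|_\FF+|z(t_0)|_{\rm tr}\big).
\end{equation}
The map $N_0$ is $C^1$ from a neighbourhood of $0\in\EE$ into $\FF$, with $N_0(0)=0$ and $N_0'(0)=0$.

\begin{lem}\label{lem:MR}
There is $C_0$ such that the following holds for all small $r$ and $\delta$. If $|z(t_0)|_{\rm tr}\le r$, then the solution exists on $I$, it satisfies $|z(t)|_{\rm tr}\le C_0r$ there, and
$$|z(t_0+1)|_{\rm tr}\le r/2+C_0\sup_I|z(t)|_{L_1}.$$
\end{lem}

\begin{proof}
The pressure law enters only the bulk equation $\partial_t\pi=\sfk({\sf b}(\pi)\Delta\pi+|\nabla\pi|^2)$, through ${\sf b}=\varrho\,\sfp'(\varrho)$. This coefficient differs from the one for $P=0$ by $O(\delta)$ in $C^1$. Hence $N_P(0)=0$, and the Lipschitz constant of $N_P$ on a ball of radius $Cr$ in $\EE$ tends to $0$ as $r,\delta\to0$. The contraction principle and \eqref{MR} give a solution with $|z|_\EE\le Cr$.

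Let $\beta(t)$ be smooth, equal to $0$ near $t_0$ and to $1$ near $t_0+1$. Then $L(\beta z)=\beta N_P(z)+[L,\beta]z$. The commutator has only the entries $\beta'{\sf v}$ and $\beta'h$, so it is compact from $\EE$ to $\FF$. By Ehrling's lemma, $|[L,\beta]z|_\FF\le\iota|z|_\EE+C_\iota\sup_I|z|_{L_1}$ for every $\iota>0$. It remains to apply \eqref{MR} to $\beta z$.
\end{proof}

\head{4.3 The reduced equation}
The misfit between a state and a configuration is
$$\sfm(q)=\sum_{j=0}^m\big|\varrho\chi_{D_j}-\varrho_j(q)\chi_{B_j(q)}\big|_{L_1(\Omega)} .$$

\begin{prop}\label{prop:slow}
There are $\delta,C>0$, an open neighbourhood $\cO$ of $q_*$ in $q_*+\TT$, and a function $\eta$ with $\eta(0+)=0$, with the following property. Let $|P|_{C^2}\le\delta$. To the solution belonging to $P$ there corresponds a $C^1$-curve $q(t)=(V(t),X(t))$ in $q_*+\TT$. The point $q(t)$ is determined by $(\varrho(t),\Gamma(t))$, and $|q(0)-q_*|\le C|P(V^*)|$. As long as $q(t)\in\cO$, the solution exists and satisfies {\rm (R1), (R2)} with fixed constants. Moreover, with $f(t)=|P(V(t))|$:
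\begin{enumerate}
\item $\sfm(q(t))\le Cf(t)$ and $|q'(t)|\le C$.
\item If $f(t)\le\ve$, then $|1/\varrho-V_k(t)|\le\eta(\ve)$ in $D_k(t)$.
\item If $|P_k|+|P_k'|\le\ve$ within distance $\sqrt\ve$ of $V_k(t)$, for all $k$ and all $t\in[t_0,t_1]$, then
\begin{equation}\label{slow}
\int_{t_0}^{t_1}|q'-Z_P(q)|\,dt\le\eta(\ve)\Big(\ve+\int_{t_0}^{t_1}f\,dt\Big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
In steps (a)--(c) we work on an initial time interval on which $|z|_{\rm tr}\le C_0r$. All constants are independent of $P$, $r$ and $\delta$, once $r$ and $\delta$ are small. We write $U_k=|D_k|$ for the true volumes, so that Section 3.1 applies with $U$ in place of $V$.

\medskip\noindent{\bf (a)} {\em The curve $q$.} Define $\Psi(q)\in\TT^*$ by
$$\langle\Psi(q),\xi\rangle=\sum_j\frac1{\kappa_j\varrho_j(q)}\int_\Omega\big(\varrho\chi_{D_j}-\varrho_j(q)\chi_{B_j(q)}\big)\phi_j^\xi\,dy .$$
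Then $|\Psi(q)|\le C\sfm(q)$, and $\Psi'(q)=-G_q+O(\sfm(q))$ by \eqref{transport}. On a small fixed ball about $q_*$, the map $\Psi$ is therefore $C^1$-close to $q\mapsto-G_{q_*}(q-q_*,\cdot)$. It has a unique zero $q=q(t)$ there, and $|q-q^\circ|\le C|\Psi(q^\circ)|$ for all $q^\circ$ in the ball. As $\sfm$ is Lipschitz,
\begin{equation}\label{best}
|q-q^\circ|+\sfm(q)\le C\sfm(q^\circ).
\end{equation}
We abbreviate $\sfm=\sfm(q(t))$ and note that $|U-V|\le C\sfm$. Differentiating $\Psi=0$ in time with the help of \eqref{mass}, we get
\begin{equation}\label{ode}
(G_q+O(\sfm))(q',\xi)=-\sum_j\int_{D_j}\frac{\varrho}{\varrho_j(q)}\nabla\pi\cdot\nabla\phi_j^\xi\,dy .
\end{equation}
In particular $|q'|\le Cd$.

\medskip\noindent{\bf (b)} {\em The energy estimate.} Let $\mathcal P_k$ be a primitive of $P_k$. By \eqref{dF} and \eqref{law},
\begin{equation}\label{Fsplit}
F(U)=F_0+\Phi\Big(\sum\nolimits_k(U_k-V_k^*)\Big)-\sum\nolimits_k\mathcal P_k(U_k),
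\end{equation}
where $F_0$ is a constant, $\Phi(0)=\Phi'(0)=0$ and $\Phi''>0$. Put $\mathcal W=\sfE-F(U)+\Phi$. Since $\Phi'=\partial_kF(U)+P_k(U_k)$, Lemma~\ref{lem:red} gives $\mathcal W\le C(d^2+f^2+\delta^2\sfm^2)$.

The quantitative isoperimetric inequality \cite{FMP} provides balls $B_k'$ of volume $U_k$ with $|D_k\triangle B_k'|^2\le C(|\Gamma_k|-\sfA(U_k))$. Correcting their volumes by $O(\Phi^{1/2})$, we obtain $q^\circ\in q_*+\TT$ near $q_*$. It satisfies $\sfm(q^\circ)^2\le C\mathcal W$ by Lemma~\ref{lem:red}. Together with \eqref{best}, and for small $\delta$, this shows
$$c\,\sfm^2\le\mathcal W\le C(d^2+f^2).$$
Now consider
$$\Lambda=\sfE-F_0+\sum_k\mathcal P_k(V_k)+Kf^2=\mathcal W+Kf^2+O(f\sfm+\delta\sfm^2).$$
For fixed large $K$ and small $\delta$, we infer from \eqref{energy} and $|q'|\le Cd$ that
\begin{equation}\label{Lam}
c(\sfm^2+f^2)\le\Lambda\le C(d^2+f^2),\qquad\Lambda'\le-cd^2+Cf^2 .
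\end{equation}
Moreover $|(f^2)'|\le C\delta fd$. If $K_1\delta\le1$, it follows that $(\Lambda-K_1f^2)'\le-c_1\Lambda+C_1f^2$, with $c_1,C_1$ independent of $K_1$.

By \eqref{init} and \eqref{best} we have $d(0)+|q(0)-q_*|\le C|P(V^*)|$. For small $\delta$ this gives $|P(V^*)|\le2f(0)$, and so $\Lambda(0)\le C_2f(0)^2$. With $K_1=\max\{C_1/c_1,C_2\}$, Gronwall's lemma yields $\Lambda\le K_1f^2$ at all times. This proves (1).

Next, \eqref{Lam} and the inequality $d^2/a\ge2d-a$ give $(\sqrt{\Lambda+\iota})'\le-cd+C\sqrt{\Lambda+\iota}$ for $\iota>0$. Integrating and letting $\iota\to0$, we find
\begin{equation}\label{intd}
\int_{t_0}^{t_1}d\,dt\le C\Big(f(t_0)+\int_{t_0}^{t_1}f\,dt\Big).
\end{equation}

\medskip\noindent{\bf (c)} {\em The force.} Let $o(1)$ denote quantities which tend to $0$ uniformly as $\sfm\to0$. The surfaces $\Gamma_k$ are bounded in $C^3$, and $\varrho,\pi$ are bounded in $C^{1+\epsilon}(\bar D_j)$ for some $\epsilon>0$. By the Arzel\`a--Ascoli theorem, the following are all $o(1)$: the $C^1$-distance of $\Gamma_k$ from $\partial B_k(q)$, the numbers $\sup_{D_j}|\varrho-\varrho_j(q)|$, and $d$. In view of (1), this proves (2).

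Let $|\xi|\le1$ and $\varpi=\pi-\bar\pi$. We have $|\Delta\phi_0^\xi|_{L_2(D_0)}=o(1)$, and $\partial_\nu\phi_0^\xi-\partial_\nu\phi_k^\xi=o(1)$ on $\Gamma_k$. For $k\ge1$ the function $\Delta\phi_k^\xi$ is constant, and $\int_{D_k}\varpi=O(d^2)$ because $\int_{D_k}(\varrho-\bar\varrho)=0$. Integration by parts, Lemma~\ref{lem:red} and \eqref{virial} now give
\begin{align*}
\sum_j\int_{D_j}\nabla\varpi\cdot\nabla\phi_j^\xi
&=\sum_k\int_{\Gamma_k}J_k\varpi\,\partial_\nu\phi_k^\xi+o(1)d\\
&=\sum_kv_k\frac{U_k}{V_k}\partial_kF(U)+o(1)d=-\sum_kv_kP_k(U_k)+o(1)d .
\end{align*}
In the last step we used $|\nabla F(U)|\le Cd$, \eqref{Fsplit} and $\sum_kv_k=0$. By \eqref{ode},
$$|q'-Z_P(q)|\le o(1)d+C|P(U)-P(V)| .$$
Under the hypothesis of (3), with $\ve$ small, we have $|U-V|\le Cf\le\sqrt\ve$. So the last term is at most $C\ve f$, and \eqref{slow} follows from \eqref{intd}.

\medskip\noindent{\bf (d)} {\em Continuation.} Fix $r$. If $q(t)\in\cO$, then by (1)
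$$|z(t)|_{L_1}\le C(\sfm(q_*)+\delta)\le C(\delta+{\rm diam}\,\cO).$$
We choose $\delta$ and $\cO$ so small that this is at most $r/(2C_0)$ and that $|z(0)|_{\rm tr}\le r$. By Lemma~\ref{lem:MR} and induction, $|z|_{\rm tr}\le r$ at all integer times before $q$ leaves $\cO$. Hence the solution exists, with $|z|_{\rm tr}\le C_0r$, as long as $q$ stays in $\cO$.
\end{proof}

\begin{cor}\label{cor:follow}
Let $\hat P$ be smooth, and let $\hat q=(\hat V,\hat X):[0,T]\to\cO$ solve $\hat q'=Z_{\hat P}(\hat q)$. For a sequence $\ve\to0$ consider tuples $P^\ve$ with $|P^\ve|_{C^2}\le\delta$ and $P_k^\ve=\ve\hat P_k$ on a fixed neighbourhood of $\hat V_k([0,T])$. Suppose that the corresponding curves $q^\ve$ stay in $\cO$ up to times $t^\ve$, and that $q^\ve(t^\ve)\to\hat q(0)$. Then $q^\ve(t^\ve+t/\ve)\to\hat q(t)$ uniformly on $[0,T]$.
\end{cor}

\begin{proof}
As long as the rescaled curve stays within a small fixed distance of $\hat q$, it solves the equation of $\hat q$ up to an error of $L_1$-norm at most $C\eta(C\ve)$, by \eqref{slow}. Gronwall's lemma gives the claim.
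\end{proof}

\section{The Reduced Flow}

This section deals only with the ordinary differential equation $q'=Z_P(q)$, for $m\ge7$. Bubbles $1,2,3$ will perform the cycles, and the others will serve as controls.

\head{5.1 Choice of the configuration}
A vector in $\TT$ is called {\em horizontal} if it is $G_q$-orthogonal to all translations $(0,x)$. The horizontal vectors are exactly the $Z_\gamma(q)$, and $\gamma$ is unique up to multiples of $(1,\dots,1)$. Each $v$ with $\sum_kv_k=0$ has a unique horizontal lift $(v,x)$. Let $T_1,T_2$ be the lifts of $e_1-e_3$ and $e_2-e_3$, and let $S_l$ be the lift of $e_l-e_4$. The Lie bracket $Y=[T_1,T_2]$ has vanishing volume components, so its flow moves only the centres.

\begin{lem}\label{lem:geo}
There is a configuration $q_*$ with distinct volumes such that $Y(q_*)\ne0$ and the three vectors $\big(G_{q_*}(T_1,S_l),G_{q_*}(T_2,S_l)\big)$, $l=5,6,7$, positively span $\R^2$.
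\end{lem}

\begin{proof}
{\bf (a)} We first compute horizontal lifts for small radii $R_k$. Let $\mathcal G$ be the Neumann function of $\Omega$, with $-\Delta_y\mathcal G(y,y')=\delta_{y'}-1/|\Omega|$. It differs from the Newtonian kernel $\mathcal G_0(y-y')$ by a smooth function on $\Omega\times\Omega$. For densities $\mu_k\in L_2(\Sph)$ on the unit sphere put
$$\phi=-\sum_k\int_\Sph\mathcal G(\cdot,X_k+R_k\zeta)\mu_k\,d\zeta,\qquad
w_k=\phi+\int_\Sph\mathcal G_0(\cdot-X_k-R_k\zeta)\mu_k\,d\zeta .$$
The function $w_k$ is smooth near $\bar B_k$. At $X_k+R_k\zeta$, the exterior normal derivative of $\phi$ is $R_k^{1-n}\mathcal B\mu_k+\zeta\cdot\nabla w_k$. Here $\mathcal B$ fixes constants and multiplies spherical harmonics of degree $i\ge1$ by $(i+n-2)/(2i+n-2)$. Given $v$ with $\sum_kv_k=0$, consider the linear system
\begin{equation}\label{layer}
\begin{aligned}
\mu_k&=\frac{v_k}{|\Sph|}+R_k^{n-1}\mathcal B^{-1}\big[\zeta\cdot\big(x_k-\nabla w_k(X_k+R_k\zeta)\big)\big],\\
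x_k&=\kappa\nabla w_k(X_k),\qquad\kappa=\frac{n\sfk_1}{\sfk_1+(n-1)\sfk_2}.
\end{aligned}
\end{equation}
For distinct centres and small radii it has a unique solution, which is smooth in $(R,X)$ up to $R_k=0$.

We claim that $(v,x)$ is horizontal. The function $\phi$ has the Neumann data of $\phi_0^{(v,x)}$, and $\Delta\phi$ is constant in $B_0$. This constant vanishes, since the total flux does. So $\phi=\phi_0^{(v,x)}$ up to a constant, $w_k$ is harmonic in $B_k$, and $\int_\Sph\mu_k=v_k$. By \eqref{layer}, the part of degree one of $\phi$ on $\partial B_k$ equals
$$R_k\zeta\cdot\Big(\nabla w_k(X_k)-\frac{x_k-\nabla w_k(X_k)}{n-1}\Big)=\frac{\sfk_2}{\sfk_1}R_k\,\zeta\cdot x_k .$$
Hence, as claimed,
$$G_q((v,x),(0,x'))=\sum_kx_k'\cdot\Big(\frac{V_kx_k}{\sfk_1}-\frac1{\sfk_2}\int_{\partial B_k}\phi\,\nu\Big)=0 .$$

\medskip\noindent{\bf (b)} Let $\phi^1,\phi^2$ be the potentials of $T_1,T_2$ when only the first three balls are present. For vanishing radii, $\phi^i=\mathcal G(\cdot,X_3)-\mathcal G(\cdot,X_i)$. Fix $X_2\ne X_3$, and choose $X_1$ such that $\nabla\phi^2$ and $\nabla^2\phi^2$ do not vanish there. The Hessian is traceless, so there is a unit vector $e$ which is neither an eigenvector of $\nabla^2\phi^2(X_1)$ nor parallel to $\nabla\phi^2(X_1)$. At $y_0=X_1+te$ we have, as $t\to0+$,
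$$|\Sph|\,t^{n-1}\nabla\phi^1\to e,\qquad|\Sph|\,t^n\nabla^2\phi^1\to I-n\,e\otimes e .$$
For small $t$, the gradients of $\phi^1,\phi^2$ at $y_0$ are thus independent, and their Hessians do not commute. We fix distinct $R_1,R_2,R_3>0$ so small that this remains true.

\medskip\noindent{\bf (c)} Now add the other bubbles, at first with $R_l=0$ for $l\ge4$. Then $\mu_l=0$ for the lifts $T_i$, and the $X_4$-component of $T_i$ is $\kappa\nabla\phi^i(X_4)$. Let $T_i'$ be the part of $T_i$ which acts on the first three balls. The $X_4$-component of $Y$ is the value at $X_4$ of the field
$$\kappa\nabla(T_1'\phi^2-T_2'\phi^1)+\kappa^2\big(\nabla^2\phi^2\,\nabla\phi^1-\nabla^2\phi^1\,\nabla\phi^2\big).$$
The skew-symmetric part of its Jacobian is $\kappa^2[\nabla^2\phi^2,\nabla^2\phi^1]$, which is nonzero at $y_0$. So we can choose $X_4$ near $y_0$ such that the field is nonzero at $X_4$ and $(\phi^1,\phi^2)$ is a submersion there. We then choose $X_5,X_6,X_7$ so that their images under $(\phi^1,\phi^2)$ span a triangle with the image of $X_4$ in its interior. Any further centres are arbitrary distinct points outside the first three balls.

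System \eqref{layer} remains smoothly solvable for small $R_l>0$, $l\ge4$. Since $T_i$ is horizontal and does not dilate these balls, $\sfk_2G(T_i,S_l)=\sfk_2G(T_i,(e_l-e_4,0))$ is the mean of the potential of $T_i$ over $\partial B_4$ minus its mean over $\partial B_l$. This tends to $\phi^i(X_4)-\phi^i(X_l)$ as the radii tend to $0$. Hence both assertions hold for small distinct $R_4,\dots,R_m$.
\end{proof}

We use this $q_*$ in Section 4, and shrink $\cO$ below where necessary.

\head{5.2 A control system}
Put $o_4=-1$ and $o_k=1$ for $k\ne4$. For the $k$-th bubble, a volume $s$ is {\em ahead} of $s'$ if $o_k(s-s')>0$. A vector $(v,x)$ is {\em forward} if $o_kv_k>0$ for all $k$.

There is $\alpha\in\R^m$ such that
\begin{equation}\label{alpha}
o_k\alpha_k>0\ \mbox{ for all }k,\qquad Z_\alpha\ \mbox{ is forward on }\bar\cO .
\end{equation}
Indeed, let $\mathcal Q$ be the Gram matrix of the vectors $o_kZ_{e_k}(q_*)$. Since the $o_k$ have both signs, $a\cdot\mathcal Qa>0$ on the standard simplex. A minimizer satisfies $(\mathcal Qa)_k\ge a\cdot\mathcal Qa>0$ for all $k$. We perturb it to have positive entries and set $\alpha_k=o_ka_k$. Then $o_k\,dV_k(Z_\alpha(q_*))=(\mathcal Qa)_k>0$.

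For $l\ge4$ let $K_l$ be the horizontal field which is orthogonal to $T_1,T_2$ and satisfies $dV_k(K_l)=o_l\delta_{kl}$ for $k\ge4$. Given $P_1,P_2,P_3$, define the drift $Z^0\in{\rm span}\{T_1,T_2\}$ by $G(Z^0,T_i)=P_i(V_i)-P_3(V_3)$. A {\em controlled curve} is a solution of
\begin{equation}\label{control}
q'=Z^0(q)+\sum_{l\ge4}u_l(t)K_l(q)
\end{equation}
with piecewise continuous $u_l\ge0$.

Let $M(q)u\in\R^3$ be the first three volume components of $\sum_lu_lK_l$. For $l=5,6,7$, the vector $K_4+K_l$ is $S_l$ minus its projection onto ${\rm span}\{T_1,T_2\}$. By Lemma~\ref{lem:geo}, the vectors $M(q_*)(e_4+e_l)$ therefore positively span the plane $v_1+v_2+v_3=0$. The entries of $Me_4$ and $Me_5$ sum to $1$ and $-1$, respectively. So the columns of $M(q_*)$ positively span $\R^3$.

Consequently, on $\cO$ the matrix $M$ has a smooth right inverse $M^+$ and a smooth null vector $u^\circ$ with positive entries. For large $C$, the control $u=M^+b+C|b|u^\circ$ is nonnegative and solves $Mu=b$. We may thus prescribe the velocity of $(V_1,V_2,V_3)$. Moving fast, so that the drift contributes little, we obtain the following {\em steering property}:

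\smallskip
{\em A controlled curve can move $(V_1,V_2,V_3)$ along any short segment, and its length is at most $C$ times that of the segment. Here $C$ does not depend on $P_1,P_2,P_3$.}

\head{5.3 Pumping}
The next result says that the centres can be displaced by a fixed amount while all volumes stay in arbitrarily short intervals.

\begin{prop}\label{prop:pump}
Let $q^0\in\cO$ and $\tau\ne0$ be such that the arc $\{e^{t\tau Y}q^0:0\le t\le1\}$ lies in $\cO$, and let $r>0$. Then there are a smooth tuple $\hat P$ and a solution $\hat q:[0,T]\to\cO$ of $\hat q'=Z_{\hat P}(\hat q)$ with $\hat q(0)=q^0$ such that:
\begin{enumerate}
\item $\hat q$ stays at distance less than $r$ from the arc, and $|\hat q(T)-e^{\tau Y}q^0|<r$;
\item $\hat V_k(T)$ is ahead of $\hat V_k(0)$, and the open interval between them contains $\hat V_k((0,T))$ and the support of $\hat P_k-\alpha_k$.
\end{enumerate}
The same holds after convolution of $\hat P$ with any mollifier of sufficiently small support.
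\end{prop}

\begin{proof}
{\bf (a)} {\em A circle of rest points.} Let $a>0$ be small. For $k\le3$ put $y_k=V_k-V_k^0-4a$. With $g(y)=2y^4-3a^2y^2$, choose smooth $\hat P_k$ such that
$$\hat P_k=-g'(y_k)\ \mbox{ for }|y_k|\le2a,\qquad\hat P_k=\alpha_k\ \mbox{ for }|y_k|\ge3a .$$
In the coordinates $y_k=s+\rho\cos(\theta+2\pi k/3)$ one computes
\begin{equation}\label{hat}
\mathfrak g:=\sum_{k\le3}g(y_k)-3g(s)+\tfrac94a^4=\tfrac94(\rho^2-a^2)^2+6s\rho^3\cos3\theta+18s^2\rho^2 .
\end{equation}
Let $\mathcal C$ be the circle $s=0$, $\rho=a$. Near $\mathcal C$, a controlled curve with $u=0$ keeps $s$ fixed and satisfies
\begin{equation}\label{descent}
\mathfrak g'=-G(q',q'),\qquad|q'|\ge c|\partial_\theta\mathfrak g| .
\end{equation}
By a {\em lift} of a path in a plane $s={\rm const}$ we mean a solution of $q'=y_1'T_1(q)+y_2'T_2(q)$.

\medskip\noindent{\bf (b)} {\em Following the circle.} Let $\theta_0\in\frac\pi3\mathbb Z$, and consider a lift in $\cO$ of the arc $\theta_0\le\theta\le\theta_0+\pi/3$ of $\mathcal C$. We claim that for each $\iota>0$, every point close enough to its starting point is the origin of a controlled curve which stays within $\iota$ of the lift and ends within $\iota$ of its endpoint.

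Let $b>0$ be small, and start within $b$ of the starting point. We steer to $(s,\rho,\theta)=(0,a,\theta_0+b)$ and arrive at a point $q_b$, having moved by $O(b)$. Next we steer to a very small $s\ne0$, with the sign for which $s\cos3\theta$ decreases along the arc. Then we put $u=0$.

By \eqref{hat} and \eqref{descent} we have $|\mathfrak g|\le C|s|$ and $|\rho-a|\le C|s|^{1/2}$ from then on. It follows that
$$s\cos3\theta\le s\cos3(\theta_0+b)+C|s|^{3/2},$$
so $\theta$ cannot fall back to $\theta_0+b/2$. For $\theta_0+b/2\le\theta\le\theta_0+\pi/3-b$ we have $|\partial_\theta\mathfrak g|\ge c_b|s|$. We stop the curve when $\theta=\theta_0+\pi/3-b$, or when its distance from the given lift reaches $\iota$. By \eqref{descent} this happens in finite time, and the length of the curve is at most $C_b$, independently of $s$.

Parametrize these curves with constant speed on $[0,1]$, and let $s\to0$. A subsequence converges uniformly, with weakly convergent derivatives. The limit solves $q'=y_1'T_1+y_2'T_2$ and lies over $\mathcal C$, so it runs on the lift through $q_b$. That lift is within $O(b)$ of the given one. For $b$ small, and then $s$ small, the second stopping rule is therefore not used, and the claim follows.

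The same argument works for the opposite orientation. By concatenation, the claim holds for the lift of any finite number of turns around $\mathcal C$.

\medskip\noindent{\bf (c)} {\em The displacement.} In the $(y_1,y_2)$-plane, $\mathcal C$ encloses an area $c_0a^2$ with $c_0>0$. Taylor expansion shows that the lift of one turn maps $q$ to $q\pm c_0a^2Y(q)+O(a^3)$, the sign depending on the orientation. This is an Euler step for $Y$. Hence the lift of $\lfloor|\tau|/(c_0a^2)\rfloor$ suitably oriented turns, started within $O(a)$ of $q^0$, stays within $O(a)$ of the arc and ends within $O(a)$ of $e^{\tau Y}q^0$.

We compose a controlled curve from five pieces:
\begin{itemize}
\item follow $Z_\alpha$ from $q^0$ for a short time, during which $y_k<-3a$;
\item steer to the point $\theta=0$ of $\mathcal C$;
\item perform these turns, with high accuracy, by means of (b);
\item steer to $y_1=y_2=y_3=4a$;
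\item follow $Z_\alpha$ for a short time.
\end{itemize}
On the first and last pieces the control is $u_l^\alpha(q)=o_l\,dV_l(Z_\alpha(q))$, which is positive by \eqref{alpha}. For small $a$ the curve satisfies (1).

\medskip\noindent{\bf (d)} {\em Realization by pressures.} Replace the control $u$ by $(1-\beta(t))u^\alpha(q)+\beta(t)\tilde u(t)$. Here $\tilde u$ is smooth, positive and $L_1$-close to $u$. The cut-off function $\beta$ equals $1$ on the three middle pieces and vanishes near $0$ and $T$. The new curve $\hat q$ is smooth and uniformly close to the old one. It solves $q'=Z_\alpha(q)$ near both ends, and $o_l\hat V_l'>0$ for $l\ge4$.

As $\hat q'$ is horizontal with projection $Z^0$ onto ${\rm span}\{T_1,T_2\}$, there is a unique smooth $\gamma(t)$ with $\hat q'=Z_{\gamma(t)}(\hat q)$ and $\gamma_k=\hat P_k(\hat V_k)$ for $k\le3$. Near both ends $\gamma=\alpha$. For $l\ge4$ we may therefore define $\hat P_l(\hat V_l(t))=\gamma_l(t)$, and extend $\hat P_l$ by $\alpha_l$. Then (1) and (2) hold. They persist under mollification, by continuous dependence and because the curve is forward near its ends.
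\end{proof}

\section{Global Behaviour}

We now apply Proposition~\ref{prop:pump} infinitely often, on successive volume intervals and with rapidly decreasing amplitudes.

\begin{thm}\label{thm:counter}
Let $\Omega$, $\sigma$, constant permeabilities $\sfk_1,\sfk_2$ and a pressure law $\sfp_2$ be given. Let $m\ge7$, and suppose that $C_\fw$ is not quasianalytic. Then there is a pressure law $\sfp_1\in C_\fw$ for which the Verigin problem without phase transition has a regular solution, with $m$ bubbles and smooth initial data, that does not converge. Its limit set is a nontrivial arc of equilibria. These have the same pressures and radii, and differ in the positions of the bubbles.
\end{thm}

\begin{proof}
{\bf (a)} {\em Preparations.} Put $\|w\|=\sup_i|w^{(i)}|_\infty/(i!\,\fw_i)$. There is a mollifier all of whose dilates have finite norm. To see this, let $a_i=\beta_i\fw_{i-1}/(i\fw_i)$, where $\beta_i\to\infty$ so slowly that $\sum_ia_i<\infty$. The infinite convolution of the uniform densities on $[0,1]$, $[0,a_1]$, $[0,a_2],\dots$ has compact support, and its $i$-th derivative is bounded by $2^i/(a_1\cdots a_i)$; cf.\ \cite[Theorem 1.3.5]{Hor}.

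Using this mollifier, we may assume that the functions $\vartheta_k$, the tuples $\hat P$ of Proposition~\ref{prop:pump}, and the cut-off functions below have finite norm. Fix $\delta'>0$ such that $\|P\|\le\delta'$ implies $|P|_{C^2}\le\delta$. For such $P$ the law \eqref{law} belongs to $C_\fw$.

Fix $\tau>0$ so small that $\{e^{tY}q_*:0\le t\le\tau\}$ is an embedded arc in $\cO$. Put $\tau_j=(-1)^j\tau$ and $r_j=2^{-j}r_0$ with $r_0$ small. We will construct points $q^j=(V^j,X^j)$ with
\begin{equation}\label{chain}
q^0=q_*,\qquad|q^{j+1}-e^{\tau_jY}q^j|\le2r_j .
\end{equation}
Let $\tilde q^j=q^j$ for even $j$, and $\tilde q^j=e^{-\tau Y}q^j$ for odd $j$. Then $|\tilde q^{j+1}-\tilde q^j|\le Cr_j$. For small $r_0$, all arcs used below and their $2r_j$-neighbourhoods therefore lie in $\cO$, and $\tilde q^j$ converges to some $q^\infty$ near $q_*$.

\medskip\noindent{\bf (b)} {\em The induction hypothesis.} At stage $j$ we have $q^j$ and, for $\ve$ in some sequence tending to $0$, tuples $P^{j,\ve}$ and times $t_j(\ve)$ with the following properties.
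\begin{itemize}
\item[(H1)] $\|P^{j,\ve}\|\le(1-2^{-j-1})\delta'$. Moreover $P_k^{j,\ve}=\ve\alpha_k$ on a neighbourhood of $V_k^j$ independent of $\ve$, and everywhere ahead of it.
\item[(H2)] For the solution belonging to $P^{j,\ve}$ we have $q(t)\in\cO$ on $[0,t_j(\ve)]$, and $q(t_j(\ve))\to q^j$ as $\ve\to0$.
\item[(H3)] On $[0,t_j(\ve)]$ we have $o_k(1/\varrho-V_k^j)\le o(1)$ uniformly in $D_k(t)$, as $\ve\to0$.
\end{itemize}
For $j=0$ we take $P^{0,\ve}=\ve\alpha$ and $t_0=0$.

Given stage $j$, apply Proposition~\ref{prop:pump} to $q^j,\tau_j,r_j$. This yields $\hat P$, $\hat q$ and the endpoint $\bar q=(\bar V,\bar X)=\hat q(T)$. We equip $\TT$ with the inner product $\langle\cdot,\cdot\rangle=G_{\bar q}$. Write $Z_\alpha(\bar q)=Aw$ with $A>0$ and $|w|=1$, and let $w_k$ be the volume components of $w$. We introduce
$$s_k=\frac{V_k-\bar V_k}{w_k},\qquad s=\langle w,q-\bar q\rangle,\qquad q^\perp=q-\bar q-sw .$$
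By \eqref{alpha}, the numbers $\theta_k=\alpha_kw_k/A$ are positive. They satisfy $\sum_k\theta_k=1$ and $s=\sum_k\theta_ks_k$. The volume components of $q^\perp$ are $w_k(s_k-s)$.

Let $\ell>0$ be small, so that in particular $10\ell<r_j$ and $\hat P_k=\alpha_k$ for $s_k\ge-C\ell$, with a large fixed $C$. Let $\chi$ be non-increasing, equal to $1$ on $(-\infty,2\ell]$ and to $0$ on $[3\ell,\infty)$. For a member $\ve_j$ of the sequence of stage $j$, and for $0<\ve\le\ve_j$, we set $e=\ve+(\ve_j-\ve)\chi$ and
$$P_k^{j+1,\ve}=P_k^{j,\ve_j}+\ve_j(\hat P_k-\alpha_k)+(e(s_k)-\ve_j)\alpha_k .$$
We first fix $\ell$ and then take $\ve_j$ small. All conditions on $\ve_j$ will be uniform in $\ve$. The first one is
\begin{equation}\label{increment}
\|P^{j+1,\ve}-P^{j,\ve_j}\|\le C_j\ve_j\le2^{-j-2}\delta' .
\end{equation}
The change in $P_k$ is supported ahead of $V_k^j$, at a positive distance which does not depend on $\ve_j$. By (H3) and causality, the solution is unchanged on $[0,t_j]$, where $t_j:=t_j(\ve_j)$. By Corollary~\ref{cor:follow} it then follows $\hat q$ up to the time $t'=t_j+T/\ve_j$. We may assume that $|q(t')-\bar q|\le\ell^2$.

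\medskip\noindent{\bf (c)} {\em Lowering the amplitude.} We show that the solution crosses the region where the amplitude drops from $\ve_j$ to $\ve$, however small $\ve$ is. Consider times $t\ge t'$ as long as $|q-\bar q|\le6\ell$. Then $P_k(V_k)=\alpha_ke(s_k)$. Put $Z=Z_{P(V)}(\bar q)$. Since $e$ is positive and non-increasing,
\begin{equation}\label{cheb}
\begin{aligned}
\langle Z,w\rangle&=A\sum_k\theta_ke(s_k)\ge cf,\\
\langle Z,q^\perp\rangle&=A\sum_k\theta_k\big(e(s_k)-e(s)\big)(s_k-s)\le0 .
\end{aligned}
\end{equation}
Moreover $|Z-Z_P(q)|\le C\ell f$. For small $\ve_j$, \eqref{slow} therefore gives
$$\int_{t'}^t|q'-Z|\le\ell^2+C\ell\int_{t'}^tf .$$
Here $c$ and $C$ do not depend on $\ell,\ve_j,\ve$.

As $s\le6\ell$, the first line of \eqref{cheb} yields $\int_{t'}^tf\le C\ell$ for small $\ell$. Hence $\int_{t'}^t|q'-Z|\le C\ell^2$ and $s\ge-C\ell^2$. The second line gives $|q^\perp|'\le|q'-Z|$, and so $|q^\perp|\le C\ell^2$. Since $f\ge c\ve$, the bound on $\int f$ forces $q$ to leave the ball in finite time. Before this there is a first time $t''(\ve)$ with $s=5\ell$. On $[t',t''(\ve)]$ we have $s_k=s+O(\ell^2)$.

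By (H3), Proposition~\ref{prop:pump}(2) and Proposition~\ref{prop:slow}(2), all values of $1/\varrho$ in the $k$-th bubble up to time $t''(\ve)$ lie in the region $s_k<7\ell$, if $\ve_j$ is small. We now fix $\ve_j$, requiring also that $f\le2^{-j}$ from time $t_j$ on.

Choose a sequence $\ve\to0$ along which $q(t''(\ve))$ converges. From the limit point we follow $Z_\alpha$ for the time $4\ell/A$, and call the endpoint $q^{j+1}$. This trajectory is forward, lies in the region $s_k>4\ell$, and ends at $s_k=9\ell+O(\ell^2)$. Put $t_{j+1}(\ve)=t''(\ve)+4\ell/(A\ve)$. Then \eqref{chain} and (H1) hold by construction, and (H2) follows from Corollary~\ref{cor:follow} with $\hat P=\alpha$. On this last piece $f\le C\ve$, so Proposition~\ref{prop:slow}(2) gives (H3). This completes the induction. Between $t_j$ and $t_{j+1}$, the curve $q$ stays within $2r_j$ of the $j$-th arc.

\medskip\noindent{\bf (d)} {\em Conclusion.} By \eqref{increment}, $P^{j,\ve_j}$ converges to a tuple $P$ with $\|P\|\le\delta'$. All changes made after stage $j$ are supported strictly ahead of the values of $1/\varrho$ on $[0,t_j]$. By causality, the solution belonging to $P$ agrees on $[0,t_j]$ with the one belonging to $P^{j,\ve_j}$. Since $|q'|\le C$ and $q$ moves by a fixed amount in each stage, $t_j\to\infty$. Thus $q(t)\in\cO$ for all $t\ge0$, and the solution is regular by Proposition~\ref{prop:slow}.

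The accumulation points of $q(t)$ form the arc $\{e^{tY}q^\infty:0\le t\le\tau\}$, and $\sfm(q(t))\le Cf(t)\to0$. Hence $\omega(\pi,\Gamma)$ consists of the equilibria with these configurations. Along the arc the volumes are constant and pairwise distinct, while the centres move, so these equilibria are different from each other.
\end{proof}

Theorems~\ref{thm:conv} and \ref{thm:counter} together give the following characterization.

\begin{cor}\label{cor:sharp}
Fix $\Omega$, $\sigma$, constant permeabilities and a Denjoy--Carleman class $C_\fw$. The following statements are equivalent.
\begin{enumerate}
\item For all pressure laws $\sfp_1,\sfp_2\in C_\fw$, every regular solution of the Verigin problem without phase transition converges to an equilibrium.
\item The class $C_\fw$ is quasianalytic.
\end{enumerate}
With phase transition, every regular solution converges for all pressure laws.
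\end{cor}

\begin{thebibliography}{99}

\bibitem{BM} E.~Bierstone, P.~D.~Milman, Resolution of singularities in Denjoy--Carleman classes. {\em Selecta Math.} {\bf 10} (2004), 1--28.

\bibitem{FMP} N.~Fusco, F.~Maggi, A.~Pratelli, The sharp quantitative isoperimetric inequality. {\em Ann. of Math.} {\bf 168} (2008), 941--980.

\bibitem{HR} J.~K.~Hale, G.~Raugel, Convergence in gradient-like systems with applications to PDE. {\em Z. Angew. Math. Phys.} {\bf 43} (1992), 63--124.

\bibitem{Hor} L.~H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

\bibitem{JMPS} V.~Julin, M.~Morini, M.~Ponsiglione, E.~Spadaro, The asymptotics of the area-preserving mean curvature and the Mullins--Sekerka flow in two dimensions. arXiv:2112.13936.

\bibitem{KM} B.~Krummel, F.~Maggi, Isoperimetry with upper mean curvature bounds and sharp stability estimates. {\em Calc. Var. Partial Differential Equations} {\bf 56} (2017).

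\bibitem{KLM} A.~Kubin, T.~Laux, A.~Marveggio, The Verigin problem with phase transition as a Wasserstein flow. arXiv:2601.20001.

\bibitem{Kur} K.~Kurdyka, On gradients of functions definable in o-minimal structures. {\em Ann. Inst. Fourier} {\bf 48} (1998), 769--783.

\bibitem{MPS} M.~Morini, M.~Ponsiglione, E.~Spadaro, Long time behaviour of discrete volume preserving mean curvature flows. arXiv:2004.04799.

\bibitem{Ott} F.~Otto, The geometry of dissipative evolution equations: the porous medium equation. {\em Comm. Partial Differential Equations} {\bf 26} (2001), 101--174.

\bibitem{PP} S.~Park, R.~L.~Pego, Convergence and non-convergence in a nonlocal gradient flow. arXiv:2308.04281.

\bibitem{PoSi} P.~Pol\'a\v cik, F.~Simondon, Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains. {\em J. Differential Equations} {\bf 186} (2002), 586--610.

\bibitem{PS16} J.~Pr\"uss, G.~Simonett, {\em Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Monographs in Mathematics 105, Birkh\"auser, 2016.

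\bibitem{PS18} J.~Pr\"uss, G.~Simonett, The Verigin problem with and without phase transition. {\em Interfaces Free Bound.} {\bf 20} (2018), 107--128. Numbering as in arXiv:1606.03684.

\bibitem{PSW} J.~Pr\"uss, G.~Simonett, M.~Wilke, The Rayleigh--Taylor instability for the Verigin problem with and without phase transition. arXiv:1801.06156.

\bibitem{RSW} J.-P.~Rolin, P.~Speissegger, A.~J.~Wilkie, Quasianalytic Denjoy--Carleman classes and o-minimality. {\em J. Amer. Math. Soc.} {\bf 16} (2003), 751--777.

\bibitem{SW} A.~Shapere, F.~Wilczek, Geometry of self-propulsion at low Reynolds number. {\em J. Fluid Mech.} {\bf 198} (1989), 557--585.

\bibitem{Sim} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. {\em Ann. of Math.} {\bf 118} (1983), 525--571.

\end{thebibliography}

\end{document}
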